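\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\aPO}{\mathbf{PO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hyperbolic manifolds with the same trace ring]
{Hyperbolic manifolds with the same trace ring: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
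We give an elementary proof of Mila's theorem that infinitely many commensurability classes of hyperbolic $n$-manifolds can share their ambient group and trace ring. One construction yields both non-compact and compact examples, for every $n\geq 3$.
\end{abstract}
\maketitle

An arithmetic hyperbolic manifold can be recovered, up to commensurability, from a number field and an algebraic group over it. Vinberg \cite{Vinberg} attached data of this kind to every hyperbolic manifold of finite volume: a trace field, a trace ring and an ambient group. Mila \cite[Th.~2.1 and~3.1]{Mila} showed that these data may be common to infinitely many commensurability classes, of non-compact manifolds in each dimension $n\geq3$ and of compact ones in each dimension $n\geq4$.

Mila's proof, the only one we know of in the literature, uses the gluings of Agol \cite{Agol} and Belolipetsky--Thomson \cite{BT}, which are built from two disjoint hyperplanes. He makes the hyperplanes approach each other while controlling the denominators of their reflections. In the compact case this takes Maass' three squares theorem and a series of asymptotic estimates. The resulting manifolds have short systoles. A lower bound for the systoles of arithmetic manifolds and Margulis' commensurator theorem then provide a non-commensurable subsequence.

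We keep the gluings, but tell them apart differently. Divide the length of each closed geodesic by a $3$-adic length, and take the infimum. Unlike the systole, this number is visibly unchanged in finite covers. A short count shows that for our gluings it equals twice the distance between the two hyperplanes. So these distances need not be small, only distinct, and a Pell equation supplies the hyperplanes. This removes Margulis' theorem, the systole bound, Maass' theorem and the estimates. We use only the classical results of Borel--Harish-Chandra, Poincar\'e and Selberg that are needed for the gluings to exist, and we prove everything else. The argument also covers compact manifolds of dimension~$3$, a case left open in \cite{Mila}.

Section~\ref{sec:background} sets up the gluings and the invariant. Section~\ref{sec:non-compact} contains the main computation and the non-compact examples (Theorem~\ref{th:non-compact}). The compact examples (Theorem~\ref{th:compact}) follow in Section~\ref{sec:compact}.

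\section{Background}\label{sec:background}

\subsection{}\label{ss:model}
Fix $n\geq3$. Let $a=2$ for the non-compact case and $a=\sqrt2$ for the compact case, and put
\[
  K=\Q(a),\qquad \calO=\Z[a],\qquad f=-a\,x_0^2+x_1^2+\dots+x_n^2 .
\]
In both cases $\calO$ is the ring of integers of $K$, and $\calO/3\calO$ is a field. If $a=\sqrt2$, we write $\sigma$ for the non-trivial automorphism of $K$. The conjugate form $f^\sigma$ is then positive definite.

Hyperbolic space is $\Hy^n=\{x\in\R^{n+1}\mid f(x)=-1,\ x_0>0\}$. Its isometry group $G\cong\aPO_f(\R)$ consists of the $f$-orthogonal matrices preserving $\Hy^n$. By a \emph{manifold} we mean the quotient of $\Hy^n$ by a torsion-free lattice of $G$. Every lattice has a torsion-free subgroup of finite index, by Selberg's lemma. Two lattices, or their quotients, are \emph{commensurable} if the lattices have finite-index subgroups that are conjugate in $G$.

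By \cite{BHC,MT}, the group $G\cap\GL_{n+1}(\calO)$ is a lattice. It is cocompact if $a=\sqrt2$, as $f$ is then anisotropic over $K$. It contains a non-trivial unipotent element if $a=2$, as $f(1,1,1,0,\dots,0)=0$. These statements also hold for $n=2$. Recall that a cocompact lattice has no non-trivial unipotent elements.

\subsection{}\label{ss:trace}
The \emph{trace field} of a lattice $\Gamma\subset G$ is the field generated by the numbers $\tr\Ad\gamma$, for $\gamma\in\Gamma$. The \emph{trace ring} is generated by the same numbers over the integers of that field. The \emph{ambient group} is the form of $G$ over the trace field whose rational points contain $\Gamma$; see \cite{Vinberg} and \cite[\S1.2]{Mila}. In particular, a lattice with entries in $K$ and trace field $K$ has ambient group $\aPO_f$.

The adjoint representation of $G$ is the exterior square of $\R^{n+1}$. Thus $\tr\Ad\gamma$ is the sum of the principal $2\times2$ minors of $\gamma$. It also equals $\sum_{i<j}\mu_i\mu_j$, where the $\mu_i$ are the eigenvalues of $\gamma$.

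\subsection{}\label{ss:hyperplanes}
Let $\la\cdot,\cdot\ra$ be the symmetric bilinear form with $\la x,x\ra=f(x)$. A vector $u$ with $f(u)>0$ defines a hyperplane $R_u=u^\perp\cap\Hy^n$, with reflection
\[
  r_u(x)=x-\frac{2\la x,u\ra}{f(u)}\,u .
\]
Put $c=|\la u,u'\ra|/\sqrt{f(u)f(u')}$. If $c\geq1$, then $R_u$ and $R_{u'}$ are equal or disjoint. If $c>1$, they have a common perpendicular, whose length $d=\dist(R_u,R_{u'})$ satisfies $\cosh d=c$ \cite[\S3.2]{Ratcliffe}. In that case $r_ur_{u'}$ is a translation of length $2d$, with eigenvalues $e^{2d},e^{-2d},1,\dots,1$.

We need the simplest case of Poincar\'e's theorem on reflection groups \cite[Ch.~5, \S1]{VS}. Let $C\subset\Hy^n$ be a closed convex set with non-empty interior whose boundary is a locally finite union of disjoint hyperplanes, called its \emph{sides}. Let $W$ be the group generated by the reflections in the sides. Then the \emph{tiles} $hC$, for $h\in W$, form a locally finite cover of $\Hy^n$ and have pairwise disjoint interiors.

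\subsection{}\label{ss:gluing}
We now carry out the construction of \cite{Agol,BT} in the form we need. Suppose that $v,w\in\calO^{n+1}$ satisfy
\begin{equation}\label{eq:vw}
  f(v)=1,\qquad f(w)=3,\qquad \la v,w\ra=q\geq3 .
\end{equation}
The distance $d$ between $R_v$ and $R_w$ is given by $\cosh d=q/\sqrt3$. Choose an integer $N\geq2q$ divisible by $3$, and let
\[
  \Lambda=\{\lambda\in G\cap\GL_{n+1}(\calO)\mid \lambda\equiv I \bmod N\}.
\]
Call $R_u$ a \emph{red wall} if $u\in\Lambda v$, and a \emph{blue wall} if $u\in\Lambda w$. The next lemma is a version of \cite[Lemma~3.1]{BT}, which extends an argument of Margulis and Vinberg. The distance bound also appears in \cite{DH}.

\begin{lemma}\label{lem:walls}
The walls form a locally finite family of disjoint hyperplanes. Walls of different colours are at distance at least $d$.
\end{lemma}

\begin{proof}
By \S\ref{ss:hyperplanes}, disjointness and the distance bound follow from
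\[
  |\la\lambda u,u'\ra|\geq\la u,u'\ra
  \qquad\text{for all }\lambda\in\Lambda\text{ and }u,u'\in\{v,w\}.
\]
To prove this, write $\la\lambda u,u'\ra=\la u,u'\ra+t$ with $t\in N\calO$. Since $0<\la u,u'\ra\leq N/2$, it is enough to see that $t\neq0$ implies $|t|\geq N$. This is clear if $\calO=\Z$. Otherwise $|t\,\sigma(t)|\geq N^2$, while $|\sigma(t)|\leq3+3\leq N$ by the Cauchy--Schwarz inequality for $f^\sigma$.

The vectors $u\in\Lambda v\cup\Lambda w$ for which $R_u$ meets a given ball form a bounded set. If $a=\sqrt2$, so do their conjugates, because $f^\sigma$ is definite. As these vectors are integral, there are finitely many of them.
\end{proof}

Call the closures of the components of the complement of the walls \emph{chambers}. They are convex, bounded by entire walls, and permuted by $\Lambda$. No wall meets the interior of the common perpendicular of $R_v$ and $R_w$, since it would be at distance less than $d$ from both. Hence some chamber $C$ has both $R_v$ and $R_w$ as sides.

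Let $W$ be the group generated by the reflections in the sides of $C$, and let $\Delta$ be the stabilizer of $C$ in $\Lambda$. Then $\Delta$ normalizes $W$, and we set
\[
  \Gamma=W\Delta\ \subset\ G\cap\GL_{n+1}(\calO[1/3]).
\]
This group permutes the tiles $hC$ transitively. The stabilizer of $C$ is the discrete group $\Delta$, so $\Gamma$ is discrete and $\Gamma\bs\Hy^n=\Delta\bs C$. Since $\Delta\bs\operatorname{int}C$ embeds in $\Lambda\bs\Hy^n$, the volume is finite. Thus $\Gamma$ is a lattice.

\subsection{}\label{ss:invariant}
Extend the $3$-adic absolute value $|\cdot|_3$ to the algebraic numbers, with $|3|_3=1/3$. For $\gamma\in G$ with algebraic eigenvalues $\mu_0,\dots,\mu_n$, put
\[
  \ell(\gamma)=\lim_{k\to\infty}\frac{\dist(o,\gamma^ko)}{k},
  \qquad
  \ell_3(\gamma)=\max_i\,\log_3|\mu_i|_3 .
\]
The first number is the translation length, and does not depend on $o\in\Hy^n$. For a lattice $\Gamma$ with entries in $K$, define
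\[
  s(\Gamma)=\inf\left\{\frac{\ell(\gamma)}{\ell_3(\gamma)}\ \middle|\ \gamma\in\Gamma,\ \ell_3(\gamma)>0\right\}.
\]
The ratio is unchanged when $\gamma$ is replaced by a conjugate or by a positive power. Therefore \emph{commensurable lattices have the same value of $s$}.

Comparing two length functions through their extremal ratio is an idea familiar from Thurston's work \cite{Thurston}. A related invariant at the real places is the stretch of a semi-arithmetic Fuchsian group \cite{BCDT}.

\section{The non-compact case}\label{sec:non-compact}

\begin{theorem}\label{th:non-compact}
Let $n\geq3$ and $a=2$. Infinitely many pairwise non-commensurable non-compact hyperbolic $n$-manifolds have ambient group $\aPO_f$ and trace ring $\Z[1/3]$.
\end{theorem}

\begin{proof}
Steps 1--3 are written for both values of $a$.

\smallskip\noindent
\emph{Step 1: the hyperplanes.}
Since $a-1$ is a unit of $\calO$, the Pell equation $q^2-ap^2=1$ has the solution
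\[
  (p,q)=\Bigl(\frac{2}{a-1},\frac{a+1}{a-1}\Bigr)\in\calO^2,
\]
in which $q\geq3$. Iterating $(p,q)\mapsto(2pq,\,2q^2-1)$ gives solutions with strictly increasing $q$. Modulo $3$ the second coordinate follows the rule $0\mapsto-1\mapsto1\mapsto1$, so at most one of these $q$ lies in $3\calO$. Discard it. For each remaining solution, the vectors
\[
  v=(0,1,0,\dots,0),\qquad w=(p,q,1,1,0,\dots,0)
\]
satisfy \eqref{eq:vw}. Let $\Gamma_q$ be the lattice built from them in \S\ref{ss:gluing}, whose notation we keep.

The element $g=r_vr_w\in\Gamma_q$ has eigenvalues $\tau,\tau^{-1},1,\dots,1$, where
\[
  \tau+\tau^{-1}=2\cosh 2d=\frac{4q^2}{3}-2 .
\]
As $q$ is invertible modulo $3$, we have $|\tau+\tau^{-1}|_3=3$. So $|\tau|_3$ and $|\tau^{-1}|_3$ are $3$ and $1/3$ in some order, and
\begin{equation}\label{eq:g}
  \ell(g)=2d,\qquad \ell_3(g)=1 .
\end{equation}

\smallskip\noindent
\emph{Step 2: we have $s(\Gamma_q)=2d$.}
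Elements of $\Delta$ and reflections in red walls have entries in $\calO$. We claim that a product of any number of reflections in blue walls has entries in $\frac13\calO$. Consider the module
\[
  L=\calO^{n+1}+\calO\,\frac w3 .
\]
If $u\in\Lambda w$, then $u\equiv w \bmod 3$. Hence $u/3\in L$, and $\la x,u\ra\in\calO$ for all $x\in L$, because $\la w,u\ra\equiv f(w)\equiv0 \bmod 3$. So the reflection $r_u(x)=x-2\la x,u\ra\,u/3$ preserves $L$. Since $\calO^{n+1}\subset L\subset\frac13\calO^{n+1}$, the claim follows.

Now fix $o$ in the interior of $C$, and let $\gamma\in\Gamma_q$. The segment from $o$ to $\gamma o$ passes successively through tiles
\[
  C,\quad \rho_1C,\quad \rho_1\rho_2C,\quad\dots,\quad \rho_1\cdots\rho_mC=\gamma C,
\]
where $\rho_i$ is the reflection in a side $S_i$ of $C$. Thus $\gamma=\rho_1\cdots\rho_m\delta$ with $\delta\in\Delta$. Let $b$ be the number of maximal runs of consecutive blue walls in the list $S_1,\dots,S_m$.

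By the claim, $3^b\gamma$ has entries in $\calO$. Its eigenvalues are then algebraic integers, so $\ell_3(\gamma)\leq b$. On the other hand, the colour changes at least $2(b-1)$ times along the list. For $1\leq i<m$, the part of our segment inside $\rho_1\cdots\rho_iC$ is congruent to a segment from $S_i$ to $S_{i+1}$. By Lemma~\ref{lem:walls}, it has length at least $d$ whenever the colour changes. Hence
\[
  \dist(o,\gamma o)\ \geq\ 2d\,(b-1)\ \geq\ 2d\,(\ell_3(\gamma)-1).
\]
Apply this to $\gamma^k$, divide by $k$, and let $k\to\infty$. We get $\ell(\gamma)\geq2d\,\ell_3(\gamma)$. Together with \eqref{eq:g}, this gives
\[
  s(\Gamma_q)=2d=2\operatorname{arccosh}\bigl(q/\sqrt3\bigr).
\]
The lattices $\Gamma_q$ are therefore pairwise non-commensurable.

\smallskip\noindent
\emph{Step 3: the traces.}
Let $\Gamma_q'\subset\Gamma_q$ be a torsion-free, orientation-preserving subgroup of finite index, and put $M_q=\Gamma_q'\bs\Hy^n$. By \S\ref{ss:trace}, the ring $A=\calO[\tr\Ad\gamma\mid\gamma\in\Gamma_q']$ lies in $\calO[1/3]$. We have $g^k\in\Gamma_q'$ for arbitrarily large $k$, and
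\begin{equation}\label{eq:trace}
  \tr\Ad g^k=(n-1)(\tau^k+\tau^{-k})+1+\binom{n-1}{2}.
\end{equation}
Since $|\tau^k+\tau^{-k}|_3=3^k$, this number is not in $\calO$ for large $k$. Thus $A$ contains $z/3$ for some $z\in\calO\smallsetminus3\calO$. As $z$ is invertible modulo $3$, we conclude that $A=\calO[1/3]$.

\smallskip\noindent
\emph{Step 4: conclusion for $a=2$.}
By Step 3, each $M_q$ has trace field $\Q$, trace ring $\Z[1/3]$ and ambient group $\aPO_f$. By \S\ref{ss:model}, the restriction $-2x_0^2+x_2^2+\dots+x_n^2$ of $f$ to $v^\perp$ has a non-trivial unipotent integral isometry. Extend it by fixing $v$, and take a positive power lying in $\Lambda$. This element preserves $R_v$ and each half-space bounded by $R_v$, so it preserves the chamber $C$. It thus lies in $\Delta\subset\Gamma_q$, and $M_q$ is not compact.
\end{proof}

\begin{remark}
The eigenvalues of a product of two reflections were already used in \cite{Mila18} to prove nonarithmeticity and to compute trace rings, and Step~3 follows that paper. Douba and Huang \cite{DH} arrange for such a product to realize the systole of a gluing. Step~2 shows that here it realizes the commensurability invariant $s$.
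\end{remark}

\section{The compact case}\label{sec:compact}

The same lattices, built over $\Q(\sqrt2)$, give compact manifolds.

\begin{theorem}\label{th:compact}
Let $n\geq3$ and $a=\sqrt2$. Infinitely many pairwise non-commensurable compact hyperbolic $n$-manifolds have ambient group $\aPO_f$ and trace ring $\Z[\sqrt2,1/3]$.
\end{theorem}

\begin{proof}
Take the pairwise non-commensurable manifolds $M_q$ of Steps 1--3 above. The real numbers \eqref{eq:trace} tend to infinity with $k$. Their $\sigma$-conjugates stay bounded, because $\sigma(g)$ preserves the definite form $f^\sigma$. So they are irrational for large $k$, and the trace field of $M_q$ is $K$. The ambient group is therefore $\aPO_f$, and the trace ring is $\calO[1/3]$ by Step~3.

It remains to check compactness. Choose a closed ball $B$ with $\Lambda B=\Hy^n$. By local finiteness, $B$ meets only finitely many $\Lambda$-translates of $C$, say $\lambda_1C,\dots,\lambda_jC$. Given $x\in C$, pick $\lambda\in\Lambda$ with $\lambda x\in B$. Then $\lambda\in\lambda_i\Delta$ for some $i$, so the $\Delta$-orbit of $x$ meets the compact set $\bigcup_i\lambda_i^{-1}B$. Hence $\Gamma_q\bs\Hy^n=\Delta\bs C$ is compact, and so is $M_q$.
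\end{proof}

\end{document}
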